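\documentclass[11pt,a4paper]{amsart}
\usepackage[text={16cm,24.5cm}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\TA}{\mathbb{TA}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ones}{\mathbf{1}}
\newcommand{\tconv}{\operatorname{tconv}}
\newcommand{\SetOf}[2]{\{#1 \mid #2\}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Polytropes via Midpoints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  By a theorem of Joswig and Kulas, ordinary convexity forces a
  tropical polytope to be a tropical simplex, with explicitly given
  vertices.  We derive this from the definitions and one observation:
  If the midpoint of any two vectors in a finite non-empty set lies
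  below some vector in that set, then the set has a greatest element.
  No cell decomposition and no limit argument is needed.  It also
  follows that a tropical polytope is convex in the ordinary sense as
  soon as it contains the midpoints of all pairs of its generators.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{JoswigKulas10} Joswig and Kulas introduced the name
\emph{polytrope} for those tropical polytopes of Develin and Sturmfels
\cite{DevelinSturmfels04} which are also ordinary convex sets.  Their
main result, \cite{JoswigKulas10}, Theorem~7, determines the tropical
vertices of a $d$-dimensional polytrope $P$ in the tropical affine
space $\TA^d$.  If $c_{ik}$ denotes the maximum of $x_i-x_k$ on $P$,
then the vertices are the $d+1$ columns of the matrix $(c_{ik})$, and
$P$ is a tropical simplex.

Here we give a short proof which does not depend on any other result.
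Take finitely many generators of $P$, and normalize them such that
their $k$-th coordinates vanish.  Looking at a single, well-chosen
midpoint shows that one of these vectors lies above all the others.
That vector is the $k$-th tropical vertex.

There are several earlier proofs.  Once $P$ is known to be defined by
inequalities of the form $x_i-x_k\le c_{ik}$, finding its generators
is easy; see \cite{DevelinSturmfels04}, Proposition~18, or de la
Puente~\cite{Puente13}.  The difficulty is to get from ordinary
convexity to such a description.  For this step Joswig and Kulas rely
on the polyhedral cell decomposition of a tropical polytope and on the
inequalities for its cells from \cite{DevelinSturmfels04}.  They count
the vertices a second time by means of Gorenstein triangulations and a
theorem of Bruns and R\"omer~\cite{BrunsRoemer07}.  In the language of
Kleene stars the same step was posed as a question by Sergeev,
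Schneider, and Butkovi\v{c}~\cite{SergeevSchneiderButkovic09}.  It was
answered by Johnson and Kambites \cite{JohnsonKambites15}, Theorems~A
and~B, whose work is the closest to ours.  They also start from the
cell decomposition.  Using compactness and a convergent sequence they
show that an ordinary convex union of cells is tropically convex with
respect to both $\min$ and $\max$, and from this they deduce that it is
generated by the columns of $(c_{ik})$, their \emph{dominator}.  For a
textbook account of polytropes see Joswig~\cite{Joswig21}, \S6.5.

The idea of contradicting an extremal choice by a point on an ordinary
line segment occurs in the proof of Johnson and Kambites.  Comparing
normalized generators coordinate by coordinate is the method of
Butkovi\v{c}, Schneider, and
Sergeev~\cite{ButkovicSchneiderSergeev07}.  Our contribution is the
halving argument in Lemma~\ref{lem:midpoint}, which takes place
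entirely within the finite set of generators.  It replaces the cell
decomposition, the limit argument, and the detour through the second
tropical convexity.

We proceed as follows.  The next section contains the definitions and a
standard membership test.  After that we prove the theorem, and we
treat polytropes of lower dimension.  The last section, on which the
proof does not depend, recovers the computation of the vertices by
shortest paths, and it gives a midpoint criterion for ordinary
convexity.

\section{Tropical convexity}

We use the conventions of \cite{JoswigKulas10}.  Vectors in
$\RR^{d+1}$ have coordinates indexed by $0,\dots,d$, and
$\ones=(1,\dots,1)$.  We write $x\le y$ if $x_i\le y_i$ for all $i$.
Further, $x\oplus y$ is the coordinate-wise minimum, and
$\lambda\odot x:=x+\lambda\ones$ for $\lambda\in\RR$.  The
\emph{tropical affine space} is $\TA^d:=\RR^{d+1}/\RR\ones$.  As a real
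vector space of dimension $d$ it carries the ordinary notions of
convexity and dimension.  Points of $\TA^d$ are written by means of
representing vectors.

The \emph{tropical convex hull} $\tconv(G)$ of a set $G\subset\TA^d$
consists of all points $\bigoplus_{g\in F}\lambda_g\odot g$, where
$F\subseteq G$ is finite and non-empty, and $\lambda_g\in\RR$.  If $G$
is finite and non-empty then $P=\tconv(G)$ is a \emph{tropical
polytope}.  If, in addition, $P$ is convex in the ordinary sense, it is
a \emph{polytrope}.  The \emph{tropical vertices} of $P$ are the
elements of its unique inclusion-minimal generating set.  For
polytropes the existence and uniqueness of that set will come out of
the proof.

For $a\in\RR^{d+1}$ the \emph{tropical hyperplane} $\cH_a$ consists of
the points $x$ for which $\min_i(a_i+x_i)$ is attained more than once.
It lies in a finite union of ordinary hyperplanes.  Its complement is
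the disjoint union of $d+1$ \emph{open sectors}, the $k$-th of which is
given by
\begin{equation}\label{eq:sector}
  x_i-x_k > a_k-a_i \quad\text{for all } i\ne k .
\end{equation}
A \emph{tropical halfspace} is the closure of the union of some, but
not all, of these sectors; so its boundary lies in $\cH_a$.  If $d+1$
points of $\TA^d$ do not all lie in the boundary of one tropical
halfspace, their tropical convex hull is a \emph{tropical
$d$-simplex}.

Each point $x\in\TA^d$ has a unique representative whose $k$-th
coordinate is zero, namely
\begin{equation*}
  x^{(k)} := x-x_k\ones .
\end{equation*}
The map $x\mapsto x^{(k)}$ is linear in the ordinary sense.  We let
$G^{(k)}:=\SetOf{g^{(k)}}{g\in G}\subset\RR^{d+1}$.  The following test
is well known; see \cite{ButkovicSchneiderSergeev07} or the proof of
the tropical Farkas lemma in \cite{DevelinSturmfels04}.

\begin{lemma}\label{lem:member}
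  A point $x$ lies in $\tconv(G)$ if and only if for each $k$ there is
  some $w_k\in G^{(k)}$ with $x^{(k)}\le w_k$.
\end{lemma}

\begin{proof}
  If $x=\bigoplus_{g\in F}\lambda_g\odot g$, pick $g\in F$ with
  $x_k=\lambda_g+g_k$.  Subtracting this equation from the inequalities
  $x_i\le\lambda_g+g_i$ gives $x^{(k)}\le g^{(k)}$.  Conversely,
  $x^{(k)}\le w_k$ says that $x\le x_k\odot w_k$, with equality in the
  $k$-th coordinate.  Hence $x=\bigoplus_{k}x_k\odot w_k$.
\end{proof}

\section{Polytropes}

The key step does not involve tropical geometry.

\begin{lemma}\label{lem:midpoint}
  Let $M\subset\RR^{d+1}$ be finite and non-empty.  Suppose that for
  all $g,h\in M$ there is some $f\in M$ with $f\ge\frac12(g+h)$.  Then
  $M$ has a greatest element with respect to $\le$.
\end{lemma}

\begin{proof}
  Translate $M$ such that $0$ is one of its maximal elements.  Suppose
  that some $h\in M$ has a positive coordinate, and among all such $h$
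  choose one with $\min_i h_i$ as large as possible.  Since $0$ is
  maximal, $\min_i h_i<0$.  Take $f\in M$ with $f\ge\frac12(0+h)$.
  Then $f$ has a positive coordinate, too, and
  $\min_i f_i\ge\frac12\min_i h_i>\min_i h_i$, contrary to the choice
  of $h$.  So $h\le0$ for all $h\in M$.
\end{proof}

For a tropical polytope $P=\tconv(G)$ in $\TA^d$, with $G$ finite, we
define
\begin{equation}\label{eq:v}
  c_{ik} := \max_{x\in P}\,(x_i-x_k)
  \qquad\text{and}\qquad
  v_k := (c_{0k},c_{1k},\dots,c_{dk}) .
\end{equation}
By Lemma~\ref{lem:member} each of these maxima exists and is attained
in $G$.  Thus $v_k$ is the coordinate-wise maximum of $G^{(k)}$, and
also of $P^{(k)}$.  The inequalities $x_i-x_k\le c_{ik}$ are the tight
ones, and so $v_0,\dots,v_d$ are the points considered in
\cite{JoswigKulas10}.

\begin{theorem}[Joswig and Kulas \cite{JoswigKulas10}, Theorem~7]
  \label{thm:main}
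  Let $P\subset\TA^d$ be a polytrope.  Then
  \begin{equation}\label{eq:main}
    P = \SetOf{x\in\TA^d}{x_i-x_k\le c_{ik}\text{ for all }i,k}
      = \tconv(v_0,\dots,v_d) ,
  \end{equation}
  and $v_0,\dots,v_d$ are the tropical vertices of $P$.  If $\dim P=d$
  then these points are pairwise distinct, and $P$ is a tropical
  $d$-simplex.
\end{theorem}

\begin{proof}
  Let $P=\tconv(G)$ with $G$ finite, and fix $k$.  The midpoint of two
  vectors in $G^{(k)}$ represents a point of $P$, and its $k$-th
  coordinate is zero.  By Lemma~\ref{lem:member} it lies below some
  vector in $G^{(k)}$.  By Lemma~\ref{lem:midpoint} the set $G^{(k)}$
  has a greatest element, which must be $v_k$.  Hence $v_k\in P$.

  Let $Q$ be the set in the middle of \eqref{eq:main}.  It consists of
  the points $x$ with $x^{(k)}\le v_k$ for all $k$.  Now
  \begin{equation*}
    P \subseteq Q \subseteq \tconv(v_0,\dots,v_d) \subseteq P ,
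  \end{equation*}
  where the first inclusion holds by \eqref{eq:v}, the second by
  Lemma~\ref{lem:member}, and the third since each $v_k$ lies in $P$.
  This proves \eqref{eq:main}.  If $W$ is any generating set of $P$,
  then Lemma~\ref{lem:member} yields $w\in W$ with $v_k\le w^{(k)}$,
  while $w^{(k)}\le v_k$ because $w\in P$.  So every generating set
  contains $v_0,\dots,v_d$, and these points are the tropical vertices.

  Finally, let $\dim P=d$.  For $k\ne l$ the function $x_k-x_l$ is not
  constant on $P$.  It attains its maximum $c_{kl}$ at $v_l$ and its
  minimum $-c_{lk}$ at $v_k$, whence $v_k\ne v_l$ in $\TA^d$.
  Moreover, for each tropical hyperplane $\cH_a$ there is a point
  $x\in P\setminus\cH_a$.  It satisfies \eqref{eq:sector} for some $k$,
  and so does $v_k\ge x^{(k)}$.  Therefore no tropical hyperplane, and
  hence no boundary of a tropical halfspace, contains all of
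  $v_0,\dots,v_d$.
\end{proof}

If $\dim P<d$ then some of the points $v_k$ coincide, and the vertices
are counted as follows.

\begin{proposition}\label{prop:lower}
  A polytrope $P\subset\TA^d$ of dimension $m$ has exactly $m+1$
  tropical vertices.  A suitable coordinate projection maps $P$
  bijectively onto a tropical $m$-simplex in $\TA^m$.
\end{proposition}

\begin{proof}
  Write $k\sim l$ if $x_k-x_l$ is constant on $P$, and let $r$ be the
  number of equivalence classes.  If $k\sim l$ then
  $v_l=c_{kl}\odot v_k$ by \eqref{eq:v}.  If $k\not\sim l$ then the
  inequality $x_k-x_l\le c_{kl}$ is strict at $v_k$ and an equation at
  $v_l$.  So there are exactly $r$ tropical vertices.

  The equations $x_k-x_l=c_{kl}$ for $k\sim l$ define an affine
  subspace $A\supseteq P$ of dimension $r-1$.  The barycenter of
  $v_0,\dots,v_d$ satisfies all the remaining inequalities in
  \eqref{eq:main} strictly.  Hence $P$ has non-empty interior in $A$,
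  and $m=r-1$.  Keeping one coordinate from each class maps $A$
  bijectively onto $\TA^m$.  This map commutes with ordinary and with
  tropical linear combinations.  Thus the image of $P$ is an
  $m$-dimensional polytrope in $\TA^m$, and Theorem~\ref{thm:main}
  applies.
\end{proof}

\section{Criteria and examples}

\subsection{Shortest paths}

In \cite{JoswigKulas10} the numbers $c_{ik}$ are computed from a
possibly incomplete system of inequalities
\begin{equation}\label{eq:system}
  x_i-x_j\le b_{ij} \quad\text{for } (i,j)\in J .
\end{equation}
We view $J$ as the set of arcs of a directed graph on $\{0,\dots,d\}$,
where $(i,j)$ has length $b_{ij}$.  The next statement is classical;
compare \cite{DevelinSturmfels04}, Proposition~18.  We include the
usual argument so that this form of the theorem is covered, too.

\begin{proposition}\label{prop:paths}
  If the solution set $P\subset\TA^d$ of \eqref{eq:system} is non-empty
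  and bounded then it is a polytrope, and $c_{ik}$ is the length of a
  shortest directed path from $i$ to $k$.
\end{proposition}

\begin{proof}
  Fix $k$, and let $U$ be the set of nodes from which $k$ cannot be
  reached.  No arc leaves $U$, so adding any $t>0$ to all coordinates
  in $U$ preserves \eqref{eq:system}.  As $k\notin U$, boundedness
  forces $U=\emptyset$.  For $x\in P$ each walk from $i$ to $k$ has
  length at least $x_i-x_k$.  In particular, there are no negative
  cycles, and the shortest lengths $\ell_{ik}$ exist, with
  $\ell_{kk}=0$.  Since $\ell_{ik}\le b_{ij}+\ell_{jk}$, the point
  $u_k:=(\ell_{0k},\dots,\ell_{dk})$ lies in $P$.  Hence $\ell_{ik}$ is
  the maximum of $x_i-x_k$ on $P$, and Lemma~\ref{lem:member} gives
  $P\subseteq\tconv(u_0,\dots,u_d)$.  Conversely, let $x$ lie in this
  hull, and let $(i,j)\in J$.  By the same lemma $x^{(j)}\le u_k^{(j)}$
  for some $k$, and so $x_i-x_j\le\ell_{ik}-\ell_{jk}\le b_{ij}$.  Thus
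  the ordinary convex set $P$ equals $\tconv(u_0,\dots,u_d)$.
\end{proof}

\subsection{Recognizing polytropes}

The proof of Theorem~\ref{thm:main} uses ordinary convexity only at
finitely many points, and this gives condition \eqref{it:mid} below.
The equivalence of \eqref{it:polytrope} and \eqref{it:max} is due to
Johnson and Kambites~\cite{JohnsonKambites15}.

\begin{proposition}\label{prop:criterion}
  For a finite non-empty set $G\subset\TA^d$ and $P=\tconv(G)$ the
  following are equivalent:
  \renewcommand{\theenumi}{\alph{enumi}}
  \begin{enumerate}
  \item\label{it:polytrope} $P$ is a polytrope;
  \item\label{it:mid} $\frac12(g+h)\in P$ for all $g,h\in G$;
  \item\label{it:max} the preimage of $P$ in $\RR^{d+1}$ is closed
    under coordinate-wise maxima;
  \item\label{it:greatest} each of the sets $G^{(0)},\dots,G^{(d)}$ has
    a greatest element.
  \end{enumerate}
\end{proposition}

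\begin{proof}
  Condition \eqref{it:polytrope} implies \eqref{it:mid} by definition.
  It implies \eqref{it:max} since coordinate-wise maxima preserve the
  inequalities in \eqref{eq:main}.  Now assume \eqref{it:mid} or
  \eqref{it:max}, and let $g,h\in G^{(k)}$.  Then $\frac12(g+h)$ or
  $\max(g,h)$ represents a point of $P$.  Both vectors have $k$-th
  coordinate zero and are at least $\frac12(g+h)$.  So
  Lemmas~\ref{lem:member} and~\ref{lem:midpoint} give
  \eqref{it:greatest}.  Finally, \eqref{it:greatest} yields $v_k\in P$
  for all $k$.  Nothing else was used to derive \eqref{eq:main}, which
  exhibits $P$ as an ordinary convex set.
\end{proof}

\begin{example}
  Consider four points in $\TA^2$ whose normalizations are
  \begin{equation*}
    \begin{array}{lcccc}
      G^{(0)}: & \underline{(0,3,2)} & (0,0,1) & (0,2,0) & (0,1,1)\\[2pt]
      G^{(1)}: & (-3,0,-1) & \underline{(0,0,1)} & (-2,0,-2) & (-1,0,0)\\[2pt]
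      G^{(2)}: & (-2,1,0) & (-1,-1,0) & \underline{(0,2,0)} & (-1,0,0)
    \end{array}
  \end{equation*}
  Each row has a greatest element, which is underlined.  So $\tconv(G)$
  is a polytrope, and its tropical vertices are the first three points.
  With $x_0=0$ it is the hexagon given by $0\le x_1\le3$,
  $0\le x_2\le2$, and $-1\le x_1-x_2\le2$.
\end{example}

\begin{remark}
  Finiteness is essential in Lemma~\ref{lem:midpoint}.  The segment
  $\SetOf{(-t,t,0)}{0\le t\le1}$ is compact and closed under midpoints,
  but its elements are pairwise incomparable; here the halving never
  stops.  In $\TA^2$ this segment is an edge of the ordinary triangle
  with vertices $(0,0,0)$, $(0,2,1)$, and $(0,0,1)$.  That triangle is
  the example in \cite{JoswigKulas10}, Remark~3, of a set which is
  convex in both senses without being a polytrope.
\end{remark}

\end{document}
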